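\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\let\phi\varphi
\let\theta\vartheta
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Ver}{Ver}
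\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\slack}{sl}
\renewcommand{\S}{\operatorname{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{\textsc{Purity for Drinfeld modular forms \\ of arbitrary level}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $q=p^e$, and let $f$ be a Drinfeld cusp eigenform for $\F_q[T]$ of level $\n$, with Hecke eigenvalues $\lambda_\p$. We prove that $\deg\lambda_\p/\deg\p$ takes the same value at all primes $\p\nmid\n$ with at most $e(p-1)\deg(\operatorname{rad}\n)/2$ exceptions, whatever the weight of $f$. At level~1 and at the levels $T^r$ there are no exceptions. This is an analogue of Deligne's purity theorem for elliptic cusp forms. At level~1 we deduce that the $\infty$-adic slopes of $\T_T$ determine those of every Hecke operator, and that the normalized eigenvalues of each eigenform are equidistributed in a compact group.
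\end{abstract}

\tableofcontents

\section{Introduction}

Deligne's theorem on elliptic cusp forms is an equality: for an eigenform of weight $k$, both Frobenius eigenvalues at a good prime $\ell$ have absolute value $\ell^{(k-1)/2}$. The Ramanujan bound is obtained by adding them. The Galois representation of a Drinfeld cusp eigenform has dimension one \cite{Boc02}, so the Hecke eigenvalue $\lambda_\p$ is itself the Frobenius eigenvalue. The counterpart of Deligne's theorem is therefore \emph{purity}, the assertion that $\deg\lambda_\p/\deg\p$ does not depend on $\p$.

No general principle supplies this, because the cohomology of crystals lacks a theory of weights; see the introductions of \cite{dV24a} and \cite{Hat26}. De Vries used a trace formula instead, and obtained upper bounds for traces of Hecke operators \cite{dV24a,dV24b,dV26}. He also found that sharpness of his bound at level~1 depends on $\p$ only through its degree. Slopes at the finite place $T$ are studied in \cite{BV18,Hat26}. The closest result to purity is B\"ockle's theorem that $\p\mapsto\lambda_\p$ is an algebraic Hecke character \cite{Boc15}. Such a character is pure away from finitely many primes, but the theorem does not control these primes as the eigenform varies.

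We bound their number in terms of the level alone. The notation is explained in Sections~\ref{sec:notation} and~\ref{sec:background}.

\begin{theorem}\label{thm:main}
Let $q=p^e$ be any prime power, let $\n\trianglelefteq\F_q[T]$ be a nonzero ideal, and let $\nu$ be the degree of its radical. Let $f\in\S_k(\Gamma(\n))$ be an eigenform of any weight, with $\T_\p f=\lambda_\p f$ for $\p\nmid\n$. Then there is a rational number $\rho=\rho(f)$ such that
\[
\deg\lambda_\p\leq\rho\deg\p\qquad\text{for all }\p\nmid\n,
\]
with equality for all but at most $e(p-1)\nu/2$ primes. If $\nu\leq1$, equality holds for every $\p\nmid\n$.
\end{theorem}

Exceptional primes do occur for $\nu=2$; see Example~\ref{ex:legendre}. At level~1 we obtain a more precise statement, which includes a Sato--Tate law.

\begin{theorem}\label{thm:level1}
Let $f\in\S_{k,l}$ be an eigenform of level~1. There is a continuous homomorphism $\chi_f$ from $1+T^{-1}\F_q[\![T^{-1}]\!]$ to the one-units of $\Ci$ such that
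\[
\lambda_\p=\lambda_T^{\,d}\cdot\chi_f(\wp/T^d)
\]
for every prime $\p=(\wp)$, where $d=\deg\p$. Moreover:
\begin{enumerate}
\item The degrees of the eigenvalues of $\T_\p$ on $\S_{k,l}$, counted with multiplicity, are $d$ times those of $\T_T$. They are at most $d(k-(q+1))/2$.
\item As $d\to\infty$, the elements $\lambda_\p/\lambda_T^d$ with $\deg\p=d$ become equidistributed in the image of $\chi_f$ for its Haar measure.
\end{enumerate}
\end{theorem}

The bound in point~1 is the eigenvalue form at $\infty$ of the strong Ramanujan bound conjectured in \cite{dV24b}. Given purity, it only requires a short estimate for $\T_T$. We do not determine which numbers $\rho(f)$ occur.

The proof has two parts. First we write $\lambda_\p$ as a product of values of $\wp$ at finitely many points, and show that these points are the poles of a solution of an equation involving the Cartier operator. This part is a tool built on known ideas. The product formula is a form of B\"ockle's theorem. The equation expresses that a Kodaira--Spencer class and a Hasse invariant combine into a logarithmic differential, as in \cite{Iha74,BW06}. To reach all levels, we deform the coefficient module using independent variables, following Pellarin \cite{Pel12}, and pass to subquotients as in \cite{BGP21}.

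The second part is the heart of the paper: we bound the number of these poles in the unit disc of $\Ci$. We study a piecewise linear function of the radius, similar to the different function of \cite{CTT16}. Too many poles would force a linear relation between distinct powers of $p$ in which the lowest power has a coefficient prime to $p$.

\subsection{Notation and conventions}\label{sec:notation}

Throughout, $q=p^e$, $A=\F_q[T]$, $K=\F_q(T)$, and $\F$ is an algebraic closure of $\F_q$. A prime $\p$ of $A$ has monic generator $\wp$ and degree $d$. We extend $\deg=-v_\infty$ to $\Ci$. The \emph{unit disc} is $\{z\in\Ci\mid\deg z\leq0\}$; its residue field is $\F$. For $j\in\Z/e$ and a polynomial or power series $a$ over $\F_q$, we write $a^{(j)}$ for the result of raising its coefficients to the power $p^j$. Zeros and poles are counted with multiplicity. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise. The adjugate of a matrix $\delta$ is $\delta^*$, and
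\[
u(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \gamma_0:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

\subsection{Background}\label{sec:background}

\subsubsection*{Drinfeld modular forms}

Let $\Gamma(\n)$ be the kernel of $\SL_2(A)\to\SL_2(A/\n)$, and let $\S_k(\Gamma(\n))$ be the space of cusp forms of weight $k\geq2$ for it. For $\p\nmid\n$, put
\[
(\T_\p f)(z):=\wp^{k-1}\sum_\delta(\delta_{21}z+\delta_{22})^{-k}f(\delta z),
\]
where $\delta$ runs over the matrices in $\mathrm M_2(A)$ of determinant $\wp$ congruent to $\diag(1,\wp)$ modulo $\n$, up to left multiplication by $\Gamma(\n)$. This restricts to the usual operator for $\Gamma_1(\n)$ and $\Gamma_0(\n)$, normalized as in \cite{dV24b}. For $\n=A$ the space is the sum of the spaces $\S_{k,l}$ of type $l$ for $\GL_2(A)$. By \cite{Boc15}, an eigenform has $\lambda_\p\neq0$ for almost all $\p$.

\subsubsection*{Harmonic cochains}

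Let $\cT$ be the Bruhat--Tits tree at $\infty$, with standard vertex $v_0$. Let $W$ be a vector space over a field containing $\F_q$, on which the matrices in $\mathrm M_2(A)$ with determinant prime to $\n$ act. We write $\S(W)$ for the space of $\SL_2(A)$-equivariant harmonic cochains on $\cT$ with values in $W$. It carries commuting operators
\[
(\T_\p c)(E):=\sum_\delta\delta^*c(\delta E),\qquad
\delta\in\left\{\begin{pmatrix}\wp&0\\0&1\end{pmatrix}\right\}\cup\left\{\begin{pmatrix}1&b\\0&\wp\end{pmatrix}\ \middle|\ \deg b<d\right\}.
\]
For $r\in\Z$, let $c_r$ be the value of $c$ on the edge from $\diag(T^r,1)v_0$ to $\diag(T^{r+1},1)v_0$. The edges with $r\geq0$ form a fundamental domain \cite[II.1.6]{Ser80}, and
\begin{equation}\label{eq:harm}
c_0+\sum_{b\in\F_q}u(b)\gamma_0c_0=0,\qquad
c_r=\sum_{b\in\F_q}u(bT^r)c_{r-1}\quad(r\geq1),\qquad
c_{-r-1}=-\gamma_0c_r.
\end{equation}
Thus $c\mapsto c_0$ identifies $\S(W)$ with the space of $\SL_2(\F_q)$-maps from the Steinberg representation to $W$. That representation is projective, so $W\mapsto\S(W)$ is exact.

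Let $V_k\subseteq(\Ci^2)^{\otimes(k-2)}$ be the space of symmetric tensors. Teitelbaum's residue map is a Hecke-equivariant isomorphism from $\S_k(\Gamma(\n))$ to the space of $\Gamma(\n)$-equivariant harmonic cochains with values in $V_k$ \cite{Tei91,BGP21}.

\subsubsection*{The Cartier operator}

Let $\kk\supseteq\F_q$ be algebraically closed. The $\kk$-linear Cartier operator on $\kk(\theta)$ is
\[
\cC\Big(\sum_{i=0}^{p-1}\theta^if_i(\theta^p)\Big):=f_{p-1}(\theta).
\]
Its kernel consists of the derivatives, and for $z\in\kk$ we have
\begin{equation}\label{eq:ord}
\ord_{z^p}\cC f\geq\lfloor(\ord_zf)/p\rfloor.
\end{equation}
A \emph{tuple} is a family $P=(P_j)_{j\in\Z/e}$ of nonzero elements of $\kk(\theta)$. Tuples are multiplied componentwise, and we put
\[
(\sigma P)_j:=P_{j+1}(\theta^p),\qquad(\cC P)_{j+1}:=\cC(P_j),\qquad
\Nm_\p(P):=\prod_{j\in\Z/e}\ \prod_{\wp^{(j)}(z)=0}P_j(z).
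\]
We will study the equation $\cC(\Phi R)=R$ in tuples $\Phi$ and $R$. For any tuple $u$, it is preserved by the \emph{gauge change}
\begin{equation}\label{eq:gauge}
(\Phi,R)\longmapsto(\Phi u/\sigma u,\ R/u).
\end{equation}
In particular, we may multiply the $\Phi_j$ by constants whose product is~1.

\section{Proving purity}\label{sec:purity}

In this section we derive the theorems of the introduction from two results, whose proofs occupy the rest of the paper.

Fix $s\geq0$ and $j_1,\dots,j_s\in\Z/e$. For $\tau\in\kk^s$, define ring homomorphisms $\iota_\beta\colon A\to\kk$ by $\iota_\beta(a):=a^{(j_\beta)}(\tau_\beta)$. Let $V(\tau):=(\kk^2)^{\otimes s}$, with $\mathrm M_2(A)$ acting on the factor with index $\beta$ through $\iota_\beta$. Put
\[
w_j:=\prod_{j_\beta=j}(\tau_\beta-\theta),\qquad
O_j:=\{\tau_\beta^{p^i}\mid 1\leq\beta\leq s,\ i\in\Z,\ i+j_\beta\equiv j\ (\mathrm{mod}\ e)\}.
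\]
Then $\Nm_\p(w)=\prod_\beta\iota_\beta(\wp)$ and $O_{j+1}=\{z^p\mid z\in O_j\}$. Call a tuple $P$ \emph{admissible} if no $P_j$ has a pole outside $O_j$. Say that $P$ \emph{represents} a system $\lambda=(\lambda_\p)$ if it is admissible and $\Nm_\p(P)=\lambda_\p$ whenever $\Nm_\p(w)\neq0$.

\begin{theorem}\label{thm:cartier}
Let $\lambda$ be a system of Hecke eigenvalues in $\S(V(\tau))$, with $\lambda_\p\neq0$ for infinitely many $\p$. Then at least one of the following holds.
\begin{enumerate}
\item $\lambda$ is represented by a tuple $P$ such that no $P_j$ has a zero outside $O_j$.
\item There are tuples $P,P'$ representing $\lambda$ and an admissible tuple $R$ such that
\[
\cC\Big(\frac{w}{PP'}\,R\Big)=R.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:count}
Let $\Phi$ and $R$ be tuples over $\Ci$ with $\cC(\Phi R)=R$, where the $R_j$ are polynomials. Suppose that every zero of $\Phi_j$ outside the unit disc has multiplicity at most $p-1$ and is of the form $T^{p^i}$, with $i\in\Z$ and $i\equiv j\pmod e$.
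\begin{enumerate}
\item In the unit disc, the total number of poles of the $\Phi_j$ is at most their total number of zeros.
\item Suppose that each $\Phi_j$ has no zero in the unit disc, except possibly one of multiplicity at most $p-1$ at~$0$. Then all poles of the $\Phi_j$ in the unit disc reduce to $0\in\F$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\subseteq\GL_2(A/\n)$ consist of the matrices $\diag(*,1)$, and let $I$ be the permutation module on $\GL_2(A/\n)/H$ over $\Ci$. The group $\SL_2(A/\n)$ permutes the cosets simply transitively, and $\delta^*\in H$ whenever $\delta\equiv\diag(1,\wp)$. So taking the component at the trivial coset gives a Hecke-equivariant isomorphism $\S(V_k\otimes I)\cong\S_k(\Gamma(\n))$.

The simple subquotients of $I$ factor through $\GL_2(A/\operatorname{rad}\n)$, since the kernel is a $p$-group. The two-dimensional representations of this group given by the ring homomorphisms $A/\n\to\F$ have faithful direct sum. Hence each simple module is a subquotient of a tensor product of them. By exactness, the eigenvalues of $f$ occur in some $\S(V(\tau))$, where $(\tau_\beta,j_\beta)=(T,0)$ for $k-2$ indices and $\tau_\beta$ is a root of $\n^{(j_\beta)}$ for the others. We extend them to a system of eigenvalues for all primes and apply Theorem~\ref{thm:cartier}.

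If $P$ represents $\lambda$, there is a constant $\zeta\neq0$ such that
\begin{equation}\label{eq:product}
\lambda_\p=\zeta^d\prod_{j}\prod_{z}\wp^{(j)}(z)^{\ord_zP_j}\qquad(\p\nmid\n).
\end{equation}
If $\deg z>0$, then $\deg\wp^{(j)}(z)=d\deg z$. If $\deg z\leq0$, then $\deg\wp^{(j)}(z)\leq0$, with strict inequality exactly when $z$ reduces to a root of $\wp^{(j)}$. In that case we say that $(j,z)$ \emph{lies over} $\p$. No point of $O_j$ lies over a prime $\p\nmid\n$. Put
\[
\rho:=\deg\zeta+\sum_j\sum_{\deg z>0}\ord_z(P_j)\deg z.
\]
Then $\deg\lambda_\p\leq\rho d$, and the inequality is strict exactly when a zero of $P$ lies over $\p$. There are finitely many such \emph{exceptional} primes. Hence $\rho$ and the set of exceptional primes depend only on $\lambda$.

In the first case of Theorem~\ref{thm:cartier} there are no exceptional primes. In the second case, put $\Phi:=w/PP'$. At least two poles of $\Phi$ lie over each exceptional prime, one from $P$ and one from $P'$. Apply \eqref{eq:gauge} with $u_j:=\prod_{z\in O_j}(\theta-z)^{\ord_zR_j}$. This does not change the divisor of $\Phi_j$ outside $O_j$, and it turns $R_j$ into a polynomial with no zero in $O_j$. By \eqref{eq:ord}, we now have $\ord_z\Phi_j\leq p-1$ for $z\in O_j$. There are no other zeros, so Theorem~\ref{thm:count} applies.

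Each $O_j$ has at most $\nu$ points in the unit disc. So $\Phi$ has at most $e(p-1)\nu$ zeros there, hence at most that many poles. This gives the bound, and settles the case $\nu=0$. If $\nu=1$, we may assume after a translation of $T$ and $\theta$ that $\operatorname{rad}\n=(T)$. By the second part of Theorem~\ref{thm:count}, no pole of $\Phi$ lies over a prime $\p\neq(T)$.
\end{proof}

The following estimate is needed both for Theorem~\ref{thm:level1} and in Section~\ref{sec:cartier}.

\begin{lemma}\label{lem:bound}
Let $\deg$ be the negative of a real valuation on $\kk$, and suppose that $x_\beta:=\deg\tau_\beta\geq0$ for all $\beta$. Let $\gamma\geq0$ satisfy $\sum_{\beta\in J}x_\beta\geq\gamma$ for every nonempty set $J$ with $q-1\mid\sum_{\beta\in J}p^{j_\beta}$. Then every eigenvalue $\lambda$ of $\T_T$ on $\S(V(\tau))$ satisfies
\[
\deg\lambda\leq\varrho:=\frac12\Big(\sum_\beta x_\beta-\gamma\Big).
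\]
\end{lemma}

\begin{proof}
Let $c$ be an eigenvector. The entries of $u(b)$ on $V(\tau)$ have degree at most $s$ in the $\F_p$-coordinates of $b$, so \eqref{eq:harm} gives
\begin{equation}\label{eq:support}
c_r=0\qquad\text{for }r>s.
\end{equation}
Put $D:=\diag(T,1)$. For $r\geq0$, the eigenvalue equation reads $\lambda c_r=D^*c_{r+1}+\sum_{b\in\F_q}u(b)Dc_{r-1}$. In terms of $y_r:=(D^*)^rc_r$, it becomes
\[
\lambda y_0=y_1-\sum_{b\in\F_q}u(b)D\gamma_0y_0,\qquad
\lambda y_r=y_{r+1}+\tau_1\cdots\tau_s\sum_{b\in\F_q}u(bT^{-r})y_{r-1}\quad(r\geq1).
\]
Give the two basis vectors of the factor with index $\beta$ the degrees $0$ and $x_\beta/2$, and extend this to a degree function on $V(\tau)$. Then $D\gamma_0$ raises degrees by $\frac12\sum x_\beta$. Expand $u(bT^{-r})$ according to the set $J$ of factors in which the off-diagonal entry is used. The sum over $b$ kills all terms except those with $J$ as in the statement, so it lowers degrees by at least $(r+\frac12)\gamma$.

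With $z_r:=\deg y_r-r\varrho$ and $z_{-1}:=z_0$, we obtain $\deg\lambda+z_r\leq\varrho+\max(z_{r-1},z_{r+1})$ for all $r\geq0$. Now take $r$ with $z_r$ maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level1}]
There are no exceptional primes, so every $z$ contributing to \eqref{eq:product} has positive degree. A power series in $T^{-1}$ over $\F_q$ can therefore be evaluated at $T=z$, and
\[
\chi_f(a):=\prod_j\prod_za^{(j)}(z)^{\ord_zP_j}
\]
has the stated properties. Triangularizing the Hecke operators simultaneously gives the first assertion of point~1. The second follows from Lemma~\ref{lem:bound} with $s=k-2$, $(\tau_\beta,j_\beta)=(T,0)$ and $\gamma=q-1$. Point~2 follows from the theorem of Hayes \cite{Hay65} that the elements $\wp/T^d$ become equidistributed in $1+T^{-1}\F_q[\![T^{-1}]\!]$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:level1}, the coefficient of $T^{nd(k-q-1)/2}$ in $\Tr(\T_\p^n\mid\S_{k,l})$ equals the same coefficient in $\Tr(\T_T^{nd}\mid\S_{k,l})$. This explains why the sharpness criterion of \cite{dV26} involves $\p^n$ only through its degree.
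\end{remark}

\begin{example}
Let $q=3$ and $k=10$, so that $w=(T-\theta)^8$. Put $z=2T+2T^3$ and $a=z-T$. Then
\[
\frac{w}{(z-\theta)^2}=(\theta-z)^2+a^2+\frac{a^4}{(\theta-z)^2},
\]
so $P=P'=z-\theta$ and $R=1$ solve the equation of Theorem~\ref{thm:cartier}. The value $P(0)=z$ is the eigenvalue of $\T_T$ on the line $\S_{10,0}$, by the trace formula of \cite{dV24b}.
\end{example}

\begin{example}\label{ex:legendre}
Let $q=p$ be odd. The elliptic curve $-y^2=x(x-1)(x-T^{-1})$ has split multiplicative reduction at $\infty$ and good reduction at all primes not dividing $T(T-1)$. Its automorphic form is a primitive $\Z$-valued harmonic cochain \cite{GR96}. Reducing modulo $p$ gives an eigenform of weight~2 with $\nu=2$ and $\rho=0$, whose exceptional primes are the supersingular ones. There are $(p-1)/2$ supersingular Legendre parameters, all in $\F_{p^2}$. So there are at least $(p-1)/4$ exceptional primes, while Theorem~\ref{thm:main} allows $p-1$.
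\end{example}

\section{Counting poles}\label{sec:count}

We now prove Theorem~\ref{thm:count}, and keep its notation. We will attach a finite set of intervals to $(\Phi,R)$ and estimate its size from below and from above.

\subsection{A function of the radius}

For real $x$, put $\deg_x\sum a_i\theta^i:=\max_i(\deg a_i+ix)$, and extend this additively to rational functions. If $f=\sum_{i<p}\theta^if_i(\theta^p)$, then
\begin{equation}\label{eq:gauss}
\deg_xf=\max_i\,(ix+\deg_{px}f_i).
\end{equation}
Write $\eta_j:=\Phi_jR_j$. By \eqref{eq:gauss}, the continuous piecewise linear function
\[
h_j(x):=\deg_x\eta_j-(p-1)x-\deg_{px}R_{j+1}
\]
is nonnegative. Put $\ell_j(x):=1+\sum_{\deg z\leq x}\ord_z\eta_j$. The right derivative of $h_j$ is
\begin{equation}\label{eq:slope}
h_j'(x)=\ell_j(x)-p-p\cdot\#\{\text{zeros of }R_{j+1}\text{ of degree}\leq px\}.
\end{equation}

\begin{lemma}\label{lem:h}\hfill
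\begin{enumerate}
\item On an open interval where $\ell_j$ is constant, $h_j$ is identically zero if $p\mid\ell_j$, and is positive otherwise.
\item Suppose $h_j(x)>0$ and $\deg z=x$. Scale $\eta_j(z\theta)$ by a constant so that its $\deg_0$ is zero. Then its reduction in $\F(\theta)$ is a derivative.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The term with index $i$ in \eqref{eq:gauss} has slopes congruent to $i$ modulo $p$, and $\deg_x\eta_j$ has slope $\ell_j-1$. If $p\mid\ell_j$, the maximum is therefore attained at $i=p-1$, so $h_j=0$. In general, $h_j$ is concave and nonnegative on the interval. If it has a zero there, it vanishes identically, and $p\mid\ell_j$ by \eqref{eq:slope}.

2. The term with $i=p-1$ does not contribute to the reduction, which is therefore killed by $\cC$.
\end{proof}

For integers $a$ and $b$, put
\[
\crs(a,b):=\lfloor b/p\rfloor-\lceil a/p\rceil+1.
\]
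If $a\leq b$, this is the number of multiples of $p$ in $[a,b]$. If $b<a$, it is minus the number of multiples of $p$ in $(b,a)$.

\begin{lemma}\label{lem:exact}
Let $a\in\Z$ and $0\leq\kappa\leq p-1$, and let $D\in\F[\theta]$ satisfy $D(0)\neq0$. Put $b:=a+\kappa-\deg D$. Suppose that $\theta^{a-1}(\theta-1)^\kappa/D$ is a derivative. Then $p\nmid ab$ and $\crs(a,b)\leq0$. If moreover $\kappa=0<\deg D$, then $\crs(a,b)\leq-1$.
\end{lemma}

\begin{proof}
The expansions of a derivative at $0$ and $\infty$ contain no exponent congruent to $-1$ modulo $p$, so $p\nmid ab$. After multiplying by a power of $\theta^p$, we may assume $0<a<p$. There is nothing to prove if $b<0$. If $b>0$, integrating the partial fraction expansion term by term gives a primitive $\phi$ with a pole of order $b$ at $\infty$. Its finite poles have total order at most $\deg D$, and less than $\deg D$ if $\deg D>0$.

Suppose $\kappa=0<\deg D$. Then $\phi\colon\mathbb P^1\to\mathbb P^1$ has degree less than $b+\deg D=a$. But $\phi-\phi(0)$ vanishes to order at least $a$ at $0$, a contradiction.

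Suppose $\crs(a,b)\geq1$, that is, $b>p$. After cancelling common factors we may assume $D(1)\neq0$; this leaves $\kappa>0$, since $\kappa-\deg D=b-a>0$. Add to $\phi$ a linear combination of $1$ and $\theta^p$ so that $\phi(0)=\phi(1)=0$. As $b>p$, the degree of $\phi$ is still at most $b+\deg D=a+\kappa$. But $\phi$ vanishes to order at least $a$ at $0$ and at least $\kappa+1$ at $1$, because both numbers are at most $p$. This is again a contradiction.
\end{proof}

\subsection{Nodes and arches}

\begin{definition}
A \emph{node} of class $j$ is a pair $v=(j,x)$ with $x>0$ such that $x$ is the degree of a zero of $R_j$, or of a zero or pole of $\Phi_j$. To it we attach:
\begin{itemize}
\item the numbers $n$ and $\kappa$ of zeros of degree $x$ of $R_j$ and of $\Phi_j$, respectively;
\item the values $a$ and $b$ of $\ell_j$ just to the left and to the right of $x$, so that $b-a\leq n+\kappa$;
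\item the number $\varepsilon:=[h_j(x)=0]$;
\item the \emph{slack} $\slack(v):=n+[\kappa>0]+\varepsilon-1-\crs(a,b)$.
\end{itemize}
The node is \emph{fixed} if $\kappa>0$, and \emph{free} otherwise. An \emph{arch} of class $j$ is a bounded connected component of $\{x>0\mid h_j(x)>0\}$ whose left endpoint is positive.
\end{definition}

By hypothesis, a fixed node has $\kappa\leq p-1$ and $x=p^i$ with $i\equiv j\pmod e$. In particular, distinct fixed nodes lie at distinct powers of $p$. By Lemma~\ref{lem:h}, the endpoints of an arch are nodes, and $\varepsilon=0$ implies $p\nmid ab$. Consequently,
\begin{equation}\label{eq:length}
\crs(a,b)\geq1\quad\Longrightarrow\quad p\,(\crs(a,b)-1)+2(1-\varepsilon)\leq b-a\leq n+\kappa.
\end{equation}

\begin{lemma}\label{lem:slack}
Every node has $\slack(v)\geq0$.
\end{lemma}

\begin{proof}
Suppose $n\geq1$ and $\slack(v)<0$. Then \eqref{eq:length} gives
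\[
(p-1)(n-1)+[\kappa>0]+(p-2)\varepsilon+1\leq0,
\]
which is absurd. Suppose $n=0$ and $\varepsilon=1$. If $\kappa>0$, then $b-a<p$ and $\crs(a,b)\leq1$. If $\kappa=0$, then $b<a$ and $\crs(a,b)\leq0$. Finally, suppose $n=\varepsilon=0$. Apply Lemma~\ref{lem:h}.2, taking for $z$ the zero of $\Phi_j$ of degree $x$ if $\kappa>0$. The reduction has the shape considered in Lemma~\ref{lem:exact}, which gives the claim.
\end{proof}

Let $n_j^0$, $\kappa_j^0$ and $m_j^0$ be the numbers of zeros of $R_j$, zeros of $\Phi_j$ and poles of $\Phi_j$ in the unit disc. Thus $\ell_j(0)=1+n_j^0+\kappa_j^0-m_j^0$.

\begin{proposition}\label{prop:lower}
The total number of arches is at least
\[
\sum_{v\text{ free}}(1+\slack(v))+\sum_{j\in\Z/e}\Big(n_j^0-\Big\lfloor\frac{n_j^0+\kappa_j^0-m_j^0}{p}\Big\rfloor\Big).
\]
\end{proposition}

\begin{proof}
Let $M_j$ be the number of arches of class $j$, and let $r_j$ be the degree of the polynomial $R_j$. At a node of class $j$ we have
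\[
\crs(a,b)-\varepsilon=\lfloor b/p\rfloor-\lfloor a/p\rfloor-(\varepsilon-[p\mid a]).
\]
By Lemma~\ref{lem:h}, the term in parentheses is $1$ if $x$ is the right endpoint of a component of $\{x>0\mid h_j(x)>0\}$, and $0$ otherwise. Such a component is an arch unless it starts at $0$, which requires $p\nmid\ell_j(0)$. Since $h_j\geq0$, equation \eqref{eq:slope} shows that $\ell_j(x)\geq p(1+r_{j+1})$ for large $x$. Summing over the nodes of class $j$ therefore gives
\[
\sum_v(\crs(a,b)-\varepsilon)\geq1+r_{j+1}-\Big\lceil\frac{\ell_j(0)}p\Big\rceil-M_j
=r_{j+1}-\Big\lfloor\frac{n_j^0+\kappa_j^0-m_j^0}{p}\Big\rfloor-M_j.
\]
By the definition of the slack and Lemma~\ref{lem:slack}, the left-hand side is at most
\[
r_j-n_j^0-\sum_{v\text{ free of class }j}(1+\slack(v)).
\]
When we sum over $j$, the $r_j$ cancel.
\end{proof}

The upper bound is where the position of the zeros of $\Phi$ matters.

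\begin{proposition}\label{prop:upper}
The total number of arches is at most $\sum_{v\text{ free}}(1+\slack(v))$.
\end{proposition}

\begin{proof}
\emph{Step 1: each arch gives a linear relation.} Let $B$ be an arch of class $j$, and let $v=(j,x)$ be a node in its closure. If $x\in B$, put $u_{B,v}:=b-a$. If $x$ is the left endpoint of $B$, let $u_{B,v}$ be the initial slope of $h_j$ on $B$. If it is the right endpoint, let $u_{B,v}$ be minus the final slope. At the two endpoints, $u_{B,v}$ is prime to $p$, by \eqref{eq:slope} and Lemma~\ref{lem:h}.

The step function which equals $h_j'$ on $B$ and $0$ elsewhere has integral zero. So the sum of its jumps, each multiplied by its position, is zero. By \eqref{eq:slope}, a node $(j+1,x)$ with $x/p\in B$ contributes a jump $-pn$ at $x/p$. Writing $x_v$ and $n_v$ for the data at $v$, we obtain
\[
\sum_{\substack{v\text{ of class }j\\x_v\in\overline B}}u_{B,v}\,x_v-\sum_{\substack{v\text{ of class }j+1\\x_v/p\in B}}n_v\,x_v=0.
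\]
Multiply this by a rational number $\alpha_B$ and sum over all arches. This gives
\begin{equation}\label{eq:relation}
\sum_vL_v(\alpha)\,x_v=0,\qquad L_v(\alpha):=\sum_Bu_{B,v}\,\alpha_B-n_v\,\alpha_{B(v)}.
\end{equation}
Here, for $v=(j,x)$, the sum is over the arches of class $j$ whose closure contains $x$, and $B(v)$ is the arch of class $j-1$ containing $x/p$. A term is omitted if the arch in question does not exist.

\emph{Step 2: eliminating the free nodes.} Call an equation \emph{simple} if it is trivial, or equivalent to $\alpha_B=0$, or equivalent to $\alpha_B=u\alpha_{B'}$ with $u\in\Z_{(p)}^\times$. For each free node $v$ we choose at most $1+\slack(v)$ simple equations which imply $L_v(\alpha)=0$.

The equation $\sum_Bu_{B,v}\alpha_B=0$ is always simple: it has two terms only if $x$ is a common endpoint of two arches. If $\slack(v)\geq1$, we choose this equation together with $\alpha_{B(v)}=0$. If $\slack(v)=0$, we choose $L_v(\alpha)=0$ itself. This is simple if $n=0$. If $n\geq1$, we have $\crs(a,b)=n+\varepsilon-1$, and there are three cases.
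\begin{itemize}
\item If $n=1$ and $\varepsilon=0$, then $a$ and $b$ lie between the same two consecutive multiples of $p$. The sum has at most one term, and its coefficient $b-a$ is zero or prime to $p$.
\item If $n=1$ and $\varepsilon=1$, then $\crs(a,b)=1$ and $b-a\leq1$, so $p$ divides $a$ or $b$. Then $h_j$ vanishes on one side of $x$. The sum has at most one term, and its coefficient is prime to $p$.
\item If $n\geq2$, then \eqref{eq:length} gives $(p-1)(n-2)+(p-2)\varepsilon\leq0$. So equality holds throughout \eqref{eq:length}, and $n=b-a=2$. If $\varepsilon=0$, then $L_v=2\alpha_B-2\alpha_{B(v)}$. If $\varepsilon=1$, then $p=2$, both $a$ and $b$ are even, and $L_v=-2\alpha_{B(v)}$.
\end{itemize}
In each case the equation is simple. The construction also has the following property.
\begin{quote}
$(*)$ If the left endpoint of an arch $B$ is a free node, then one of the chosen equations expresses $\alpha_B$ as zero, or as a multiple of $\alpha_{B'}$ for an arch $B'$ with a smaller left endpoint.
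\end{quote}
Indeed, at that node $v$, the only other arches involved are $B(v)$ and an arch ending at $v$.

\emph{Step 3: the lowest power of $p$.} Suppose the proposition is false. Then there are more unknowns than chosen equations, so there is a nonzero solution $\alpha$. Scale it so that the least $p$-adic valuation of its entries is $0$, and then replace all entries of positive valuation by $0$. The result is still a solution, because a simple equation only relates entries of equal valuation.

Among the arches with $\alpha_B\neq0$, choose one with the smallest left endpoint. By $(*)$, this endpoint is a fixed node $v_1$, say at $p^i$. Only fixed nodes contribute to \eqref{eq:relation}. Those with $x_v<p^i$ have $L_v(\alpha)=0$, by the choice of $B$. For the same reason $L_{v_1}(\alpha)=u_{B,v_1}\alpha_B$, which is a $p$-adic unit. All remaining terms lie in $p^{i+1}\Z_{(p)}$. This contradicts \eqref{eq:relation}.
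\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\begin{equation}\label{eq:final}
\sum_j\Big(n_j^0-\Big\lfloor\frac{n_j^0+\kappa_j^0-m_j^0}{p}\Big\rfloor\Big)\leq0.
\end{equation}
Hence $\sum m_j^0\leq\sum\kappa_j^0-(p-1)\sum n_j^0$, which proves the first part.

In the second part $\kappa_j^0\leq p-1$, so every term of \eqref{eq:final} is nonnegative, and hence zero. Suppose $m_j^0>0$. The vanishing of the term with index $j$ then forces $n_j^0=0$ and $0<\ell_j(0)<p$. By \eqref{eq:slope} we have $h_j'(0)<0$, so $h_j(0)>0$. By Lemma~\ref{lem:h}.2, the reduction of $\eta_j$ is a derivative. It has the form $\theta^{a-1}/D$ with $D(0)\neq0$, where $a\leq p$ and $b=a-\deg D=\ell_j(0)>0$. By Lemma~\ref{lem:exact}, $D$ is constant. So all poles of $\Phi_j$ in the unit disc reduce to~$0$.
\end{proof}

\section{The Cartier equation}\label{sec:cartier}

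It remains to prove Theorem~\ref{thm:cartier}. We first reduce to the case where the $\tau_\beta$ are independent variables. We then specialize them to $\F$, where a harmonic cochain becomes a logarithmic differential on a modular curve, and construct $P$, $P'$ and $R$ there. Degree bounds which are uniform in the specialization allow us to return to the generic case. We may assume $s\geq1$, since $\S(V(\tau))=0$ for $s=0$.

\subsection{Generic eigensystems}

Let $t=(t_1,\dots,t_s)$ be indeterminates. Let $\bL$ be an algebraic closure of $\F_q(t)$, and let $\cA$ be the integral closure of $\F_q[t]$ in $\bL$. A valuation $v$ of $\bL$, of any rank, extends to the Gauss valuation on $\bL(\theta)$. For a fixed tuple $P$ we have
\begin{equation}\label{eq:content}
v(\Nm_\p(P))=d\sum_jv(P_j)\qquad\text{for almost all }\p,
\end{equation}
because a nonzero rational function over the residue field has finitely many zeros and poles.

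\begin{lemma}\label{lem:generic}
It suffices to prove Theorem~\ref{thm:cartier} for $\kk=\bL$ and $\tau=t$.
\end{lemma}

\begin{proof}
By \eqref{eq:harm}, there is an $\F_q$-vector space $S_0$, independent of $\tau$, such that $\S(V(\tau))=S_0\otimes\kk$. The $\T_\p$ are specializations of matrices over $\F_q[t]$. These matrices generate a finite torsion-free $\F_q[t]$-algebra, and a system of eigenvalues factors through its quotient by a minimal prime. So the given system is the image of a system $\lambda$ in $\S(V(t))$ under a homomorphism $\cA\to\kk$ sending $t$ to $\tau$. Extend this homomorphism to a $\kk$-valued place of $\bL$, with valuation $v$.

Let $P$ represent $\lambda$. Infinitely many $\lambda_\p$ are $v$-units, so $\sum_jv(P_j)=0$ by \eqref{eq:content}. After multiplying by constants with product~1, we have $v(P_j)=0$ for all $j$, and the reduction of $P$ represents the given system. This deals with the first case of the theorem. In the second case, normalize $P'$ in the same way and adjust $R$ by \eqref{eq:gauge}. Since $\cC$ does not decrease Gauss valuations, $v(R_{j+1})\geq v(R_j)$ for all $j\in\Z/e$. So these valuations are equal, and we may scale $R$ to make them zero. Now reduce the equation.
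\end{proof}

From now on, $c\in\S(V(t))$ is a Hecke eigenvector, with eigenvalues $\lambda_\p\in\cA$. The matrices $\diag(\zeta,1)$ with $\zeta\in\F_q^\times$ act on $\S(V(t))$ and commute with the Hecke operators. So we may assume that $c$ is $\GL_2(A)$-equivariant as a cochain with values in $V':=V(t)\otimes(\iota_1\circ\det)^m$, for some integer $m$. By \eqref{eq:support}, the sum $\per(c):=\sum_{r\in\Z}c_r$ is finite.

\begin{lemma}\label{lem:period}
We have $\lambda_T\neq0$ and $\per(c)\neq0$.
\end{lemma}

\begin{proof}
For $\tau=(1,\dots,1)$, every $c'\in\S(V(\tau))$ has $c'_1=qc'_0=0$ and $(\T_Tc')_0=-\sum_bu(b)\gamma_0c'_0=c'_0$, by \eqref{eq:harm}. So $\T_T$ specializes to the identity, and $\lambda_T\neq0$.

Choose a valuation of $\bL$ which is positive on all $t_\beta$, and scale $c$ so that $c_0$ is integral with nonzero reduction $\bar c_0$. By \eqref{eq:harm}, $c_r$ reduces to zero for $r\geq1$, so $\per(c)$ reduces to $(1-\gamma_0)\bar c_0$. If this were zero, the first equation of \eqref{eq:harm} would give $(q+1)\bar c_0=0$, which is false.
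\end{proof}

By a \emph{point} we mean an $\F_q$-algebra homomorphism $y\colon\cA\to\F$ such that $y(t_\beta)=\alpha^{p^{a_\beta}}$ for some $\alpha\in\F$ and integers $a_\beta\equiv j_\beta\pmod e$. All the maps $y\circ\iota_\beta$ then have the same kernel $\fl$, generated by the minimal polynomial of $\alpha$. A statement holds for \emph{general} $y$ if there is a nonzero $\Xi\in\F_q[t]$ such that it holds whenever $y(\Xi)\neq0$. A set of points is \emph{dense} if no nonzero $\Xi$ vanishes on it. Any given element of $\bL^\times$ has a well-defined nonzero value at a general point.

\begin{lemma}\label{lem:avoid}
Let finitely many pairs $(j,z)$ with $z\in\bL\setminus O_j$ be given. The points $y$ such that, for each pair, $y(z)$ is defined and is not a root of $\fl^{(j)}$ form a dense set.
\end{lemma}

\begin{proof}
Let $\Xi\neq0$; we may assume that each $z$ is defined wherever $\Xi$ does not vanish. For each pair, let $Q(Z,t)\in\F_q[Z,t]$ be an irreducible equation of $z$. Choose $a_\beta\geq0$ with $a_\beta\equiv j_\beta$, and for $i\equiv j\pmod e$ put
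\[
Q_i(X):=Q(X^{p^i},X^{p^{a_1}},\dots,X^{p^{a_s}}).
\]
A nonzero polynomial remains nonzero if its variables are replaced by powers $X^{p^a}$ whose exponents $a$ are far enough apart. So there is an $i_0$ such that $Q_i\neq0$ whenever $i,a_1,\dots,a_s$ differ pairwise by more than $i_0$. If $|i-a_\beta|\leq i_0$, then $Q_i$ arises by substitution from $Q(t_\beta^{p^{i-a_\beta}},t)$. There are finitely many such expressions, and they are nonzero because $z\notin O_j$. Hence we can fix the $a_\beta$ so that all $Q_i$, and also $\Xi(X^{p^{a_1}},\dots,X^{p^{a_s}})$, are nonzero.

For $\alpha\in\F_{q^n}$, the roots of $\fl^{(j)}$ are the $\alpha^{p^i}$ with $i\equiv j$ and $|i|\leq en/2$. Since $Q_i$ has $O(p^{|i|})$ zeros, only $O(q^{n/2})$ values of $\alpha$ have to be avoided. For large $n$ we may choose another value and extend $t_\beta\mapsto\alpha^{p^{a_\beta}}$ to $\cA$.
\end{proof}

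\subsection{Modular curves}

Given constants $C$ and $C'$, call a tuple $P$ \emph{bounded} if each $w_j^CP_j$ is a polynomial of degree at most $C'$, monic for $j\neq0$. Over $\F$, we write $w$ for its image under the point being considered. The aim of this subsection is the following.

\begin{proposition}\label{prop:finite}
There are constants $C,C'$ such that the following holds for general $y$.
\begin{enumerate}
\item There is a bounded tuple $P$ over $\F$ with $\Nm_\p(P)=y(\lambda_\p)$ for all $\p\neq\fl$.
\item Suppose $y(\lambda_{\p_0})=0$ for some $\p_0\neq\fl$. Then there are tuples $P,P'$ as in point~1 and a tuple $R$ with $R_j\in\F[\theta,1/\fl^{(j)}]$ such that $\cC(wR/PP')=R$.
\end{enumerate}
\end{proposition}

\subsubsection*{Results used}

We use a second copy $\F_q[\theta]$ of $A$ as the base of the moduli problem, and put $F_\infty:=\F_q(\!(\theta^{-1})\!)$. Let $X$ be the compactified moduli scheme of rank~2 Drinfeld modules with full level $\fl$ structure. It is a smooth projective curve over $\F_q[\theta,1/\fl]$, with an action of $G:=\GL_2(A/\fl)$ \cite{Dri74}. Let $\cE$ be its module of regular relative differentials. Let $\Ver\colon\cE\to\sigma^*\cE$ be the relative Cartier operator, where $\sigma$ is the $p$-Frobenius of the base. Tensor products with $\F$-vector spaces are taken over $\F_p$. We identify
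\[
\cO:=\F_q[\theta,1/\fl]\otimes\F=\prod_{j\in\Z/e}\F[\theta,1/\fl^{(j)}],\qquad a\otimes z\mapsto(a^{(j)}z)_j.
\]
Then the Frobenius and the Cartier operator of the base become our operators $\sigma$ and $\cC$ on tuples, and $\Nm_\p$ is the norm from $\cO/\p\cO$ to $\F$.

Let $\Lambda$ be the first homology group of the graph $\GL_2(A)\backslash(\cT\times G)$. Equivalently, it is the group of invariant $\Z$-valued harmonic cochains on $\cT\times G$ with finite support on the quotient. It carries the pairing $\langle x,x'\rangle=\sum_Ex(E)x'(E)$, summed over the edges of the quotient. For $\p\neq\fl$, it carries the Hecke operator $(\bH_\p x)(E,g):=\sum_\delta x(\delta E,\delta g)$. The adjoint $\bH_\p^*$ is obtained on replacing $\delta$ by $\wp^{-1}\delta$. We use three standard results.
\begin{enumerate}
\item[(A)] \emph{Uniformization} \cite{Dri74,GR96}. Over $F_\infty$, the Jacobian of $X$ is $\operatorname{Hom}(\Lambda,\mathbb G_m)/\Lambda$, compatibly with $G$ and the Hecke correspondences. The period pairing $\mathbf q\colon\Lambda\times\Lambda\to F_\infty^\times$ has valuation $\langle\ ,\ \rangle$. In particular, $X$ is generically ordinary and $\cE\otimes F_\infty=\Lambda\otimes F_\infty$. Here $\Lambda/p$ is the space of logarithmic differentials, on which $\Ver(x)=\sigma^*x$.
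\item[(B)] \emph{The congruence relation} \cite{Dri74}. For $\p\neq\fl$, the iterate $\Ver^{ed}$ acts on $\cE/\p\cE$ as a Hecke correspondence $\U_\p$ at $\p$. On $\Lambda$, this is $\bH_\p$ composed with a fixed power of the scalar $\wp\in G$. The power depends only on conventions, and will play no role.
\item[(C)] \emph{Kodaira--Spencer} \cite[III.9]{FC90}. The Kodaira--Spencer map of the Jacobian is a bilinear pairing $\KS\colon\cE\times\cE\to\F_q[\theta,1/\fl]\,d\theta$. It is $G$-invariant, and $\U_\p^*$ is adjoint to $\U_\p$ for it. Up to a universal sign, $\KS(x,x')=d\log\mathbf q(x,x')$ for $x,x'\in\Lambda$.
\end{enumerate}

The absolute Galois group of $\F_q(\theta)$ acts on the logarithmic differentials $\Lambda/p$. By (B), a Frobenius element at a prime $\p$ of ordinary reduction acts as $\U_\p$. By Chebotarev's theorem, every Galois element therefore acts as some $\U_\p$. Hence if $W$ is an $\F$-vector space and $N\subseteq\Lambda\otimes W$ is a subspace stable under all $\U_\p$, then $N\otimes F_\infty$ is defined over $\F_q(\theta)$.

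\subsubsection*{Degree bounds}

Let $V_y'$ be the representation of $G$ obtained by specializing $V'$, and let $W$ be $V'_y$ or its dual. Let $0=N_0\subset N_1\subset\dots\subset N_r\subseteq(\Lambda\otimes W)^G$ be Hecke-stable subspaces with $\dim N_i=i$. By \eqref{eq:harm} we have $r\leq\dim W=2^s$. Let $\cN\subseteq(\cE\otimes W)^G$ be an $\cO$-submodule which spans $N_r\otimes F_\infty$ and is stable under $\Ver$ and the $\U_\p$. Assume that $\Ver^{ed}=\U_\p$ on $\cN/\p\cN$ for all $\p\neq\fl$. By (B), this holds if $\cN$ is a saturated submodule or an equivariant quotient of $\cE\otimes W$.

\begin{lemma}\label{lem:degree}
Let $x_i\in N_i\setminus N_{i-1}$. There are $\omega_i\in\cN$ and $\xi_i\in(F_\infty\otimes\F)^\times$ with $\omega_i\equiv\xi_ix_i$ modulo $N_{i-1}\otimes F_\infty$, such that $\Pi_i:=\xi_i/\sigma\xi_i$ has the following properties.
\begin{enumerate}
\item $w^{C_1}\Pi_i$ is a tuple of polynomials of degree at most $C_2$, where $C_1,C_2$ do not depend on $y$.
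\item For $\p\neq\fl$, the operator $\U_\p$ acts on $N_i/N_{i-1}$ by $\Nm_\p(\Pi_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Drinfeld module $\phi_T=\theta+g\,\mathrm{Fr}+\mathrm{Fr}^2$ over $\F_q[\theta,1/\fl,g]$, where $\mathrm{Fr}=\sigma^e$. Let $Y$ be its $G$-torsor of level structures. The map $Y\to X$ is separable with dense image. So pullback of differentials is injective and commutes with $\Ver$.

The universal level structure is a $G$-invariant element $x$ of $\cO_Y(Y)\otimes_{\F_q}((A/\fl)^2)^\vee$. The elements $x$ and $\mathrm{Fr}\,x$ form a basis of the invariants, and $\mathrm{Fr}^2x=(T-\theta)x-g\,\mathrm{Fr}\,x$. This is the Anderson motive of $\phi$ modulo $\fl$, cf.\ \cite[Sec.~2]{dV26}. Taking Frobenius translates, duals and tensor products of this basis gives an $\cO[g]$-basis of $(\cO_Y(Y)\otimes W)^G$. In this basis, the matrix $F$ of $\sigma$ is in each component a tensor product of identity matrices, powers of $\det F_\beta$, and matrices $F_\beta$ or their inverse transposes, where
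\[
F_\beta=\begin{pmatrix}0&y(t_\beta)-\theta\\1&-g\end{pmatrix}
\]
occurs only in the component $j_\beta$. So $w^{C_1}F^{-1}$ has polynomial entries of degree at most $C_3$ in $\theta$, for constants $C_1,C_3$ independent of $y$.

Let $M$ be the $(\F_q[\theta,g]\otimes\F)$-span of this basis, multiplied by $dg$. Then $\cN\subseteq M[1/\fl]$. In coordinates, $\Ver$ is multiplication by $F^{-1}$ followed by the Cartier operator in the variable $g$. Hence $w^{C_1}\Ver$ maps $M$ to $\sigma^*M$ and raises degrees in $\theta$ by at most $C_3$.

Put $M_i:=M\cap\cN\cap(N_i\otimes F_\infty)$. This is a free $\F_q[\theta]\otimes\F$-module of rank $i$, and it is stable under $w^{C_1}\Ver$ because $\sigma$ is flat. The quotient $M_i/M_{i-1}$ is free of rank one. Let $\omega_i$ lift a generator, and define $\xi_i$ accordingly. By (A), we have $\Ver\omega_i\equiv\Pi_i\,\sigma^*\omega_i$ modulo the previous step of the flag. So $w^{C_1}\Pi_i$ is a tuple of polynomials.

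The vector $\Omega:=\omega_1\wedge\dots\wedge\omega_r$ has polynomial coordinates, and $\bigwedge^r(w^{C_1}\Ver)$ maps it to $\prod_i(w^{C_1}\Pi_i)\cdot\sigma^*\Omega$. Comparing degrees in $\theta$ in the component $j$ gives
\[
\sum_i\deg(w^{C_1}\Pi_i)_j+p\deg\Omega_{j+1}\leq\deg\Omega_j+rC_3.
\]
Summing over $j$ proves point~1, with $C_2=e2^sC_3$.

The modules $M_i[1/\fl]$ are saturated in $\cN$, so $\Ver^{ed}=\U_\p$ also holds modulo $\p$ on their successive quotients. There $\Ver^{ed}$ is multiplication by $\prod_{n=0}^{ed-1}\sigma^n\Pi_i\equiv\Nm_\p(\Pi_i)$. This proves point~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
For general $y$, the cochain $y(c)$ is defined, $y(\per(c))\neq0$, and $\deg\fl>s+1$. By \eqref{eq:support}, $y(c)$ is supported on edges whose endpoints have trivial stabilizer in $\Gamma(\fl)$. So
\[
\tilde c(E,g):=g^{-1}y(c)(E)
\]
defines a nonzero element of $(\Lambda\otimes V'_y)^G$. Omitting $y$ from the notation, the eigenvalues of $\bH_\p$ and $\bH_\p^*$ on it are $\lambda_\p\Nm_\p(w)^{-1}\iota_1(\wp)^{-m}$ and $\lambda_\p\iota_1(\wp)^m$. Those of $\U_\p$ and $\U_\p^*$ are therefore $\lambda_\p/\Nm_\p(w')$ and $\lambda_\p/\Nm_\p(w'')$. Here $w'$ and $w''$ are products of powers of the linear factors of $w$, with exponents independent of $y$, and $w'w''=w$.

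1. Apply Lemma~\ref{lem:degree} to the line spanned by $\tilde c$ and the corresponding saturated submodule. We obtain $\omega=\xi\tilde c\in\cE\otimes V'_y$, and $P:=w'\xi/\sigma\xi$ satisfies $\Nm_\p(P)=\lambda_\p$. After scaling the components of $\xi$ by constants, $P$ is bounded.

2. We first claim that $\langle\tilde c,\Lambda\rangle\neq0$, and that $\tilde c=\Tr_G(c'')$ for some $c''\in\Lambda\otimes V'_y$, where $\Tr_G:=\sum_{g\in G}g$.

Let $\mathrm{St}$ be the group of divisors of degree zero on $\mathbb P^1(K)$. The group of modular symbols $\tilde\Lambda:=(\mathrm{St}\otimes\Z[G])_{\GL_2(A)}$ is the homology of our graph relative to its cusps, so there is an exact sequence
\[
0\longrightarrow\Lambda/p\longrightarrow\tilde\Lambda/p\longrightarrow\F_p[\text{cusps}].
\]
Summation along paths extends $\langle\ ,\ \rangle$ to $\Lambda\times\tilde\Lambda$. The map $(x,g)\mapsto\sum_\delta(\delta x,\delta g)$ on $\tilde\Lambda$ is adjoint to $\bH_\p$, so it extends $\bH_\p^*$. It sends the cusp $(\infty,g)$ to
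\[
(\infty,\diag(\wp,1)g)+q^d\,(\infty,\diag(1,\wp)g),
\]
and is therefore bijective on $\F_p[\text{cusps}]$. Let $\pi$ be the projector of $\tilde\Lambda/p$ onto the generalized kernel of $\bH_{\p_0}^*$. It commutes with $G$, and its image lies in $\Lambda/p$. Both $\bH_{\p_0}$ and $\bH_{\p_0}^*$ kill $\tilde c$. So $\pi\tilde c=\tilde c$, and $\langle\tilde c,\pi x\rangle=\langle\tilde c,x\rangle$ for all $x\in\tilde\Lambda/p$. For the path from $0$ to $\infty$, with $g=1$, this value is $\pm y(\per(c))\neq0$. This proves the first half of the claim.

The preimage in $\GL_2(A)$ of a Sylow $p$-subgroup of $G$ has no torsion of order prime to $p$, so $\mathrm{St}$ is projective over it \cite[II.2.9]{Ser80}. Hence $\tilde\Lambda\otimes V'_y$ is a projective $\F[G]$-module, and its invariant element $\tilde c$ lies in the image of $\Tr_G$. Applying $\pi$ proves the second half.

Now let $W$ be the dual of $V'_y$, and extend $\KS$ using the pairing of $V_y'$ with $W$. Put $N:=\Tr_G(\Lambda\otimes W)$ and $\cN:=\Tr_G(\cE\otimes W)$. Define $b\colon N\to F_\infty\otimes\F$ by
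\[
b(\Tr_Gx)\,d\theta:=\KS(c'',\Tr_Gx)=\KS(\tilde c,x).
\]
By (C), the values of $b$ are fixed by $\cC$. The residue of $\KS(\tilde c,x)$ at $\infty$ is $\pm\langle\tilde c,x\rangle$, so $b\neq0$. Moreover $b\circ\U_\p=(\lambda_\p/\Nm_\p(w''))\,b$.

Choose a full Hecke-stable flag in $N$. Let $i$ be minimal with $b(N_i)\neq0$, and take $x_i$, $\xi_i$ and $\omega_i=\Tr_G\omega'$ from Lemma~\ref{lem:degree}. Then $\U_\p$ acts on $N_i/N_{i-1}$ by $\lambda_\p/\Nm_\p(w'')$. So $P':=w''\xi_i/\sigma\xi_i$ satisfies $\Nm_\p(P')=\lambda_\p$, and is bounded after scaling. Finally, define $R\in\cO$ by $R\,d\theta:=\KS(\omega,\omega')$. Since $b$ kills $N_{i-1}$, we have $R=\xi\xi_i\,b(x_i)\neq0$, and
\[
\cC\Big(\frac{wR}{PP'}\Big)=\cC\big(\sigma(\xi\xi_i)\,b(x_i)\big)=\xi\xi_i\,b(x_i)=R.
\]
By this equation, the vanishing of one component of $R$ would imply that of all. So $R$ is a tuple.
\end{proof}

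\subsection{Returning to the generic point}

\begin{proof}[Proof of Theorem~\ref{thm:cartier}]
By Lemma~\ref{lem:generic}, we work with the generic system $\lambda$. General points exist by Lemma~\ref{lem:avoid}, so Proposition~\ref{prop:finite}.1 shows that $\lambda_\p\neq0$ for almost all $\p$.

\emph{Step 1: constructing $P$ and $P'$.} Let $Z$ be the variety over $\bL$ of bounded tuples $P$ with $\Nm_\p(P)=\lambda_\p$ for all $\p$. Finitely many of these equations suffice to define it. The zeros of the polynomials $w_j^CP_j$, for $P\in Z$, form a constructible subset of $\bL$. It meets $\F$ in a finite set, since almost all $\lambda_\p$ are nonzero, and hence it is finite. The remaining leading coefficient of $P$ is determined by $\lambda_T\neq0$. So $Z$ is finite. By spreading out, for general $y$ every tuple as in Proposition~\ref{prop:finite}.1 is the specialization of an element of $Z$. In particular, $Z$ is not empty.

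Assume that the first case of the theorem does not hold. Call $y$ \emph{good} if, for all $P\in Z$, no zero of $P_j$ outside $O_j$ specializes to a root of $\fl^{(j)}$. Good points are dense by Lemma~\ref{lem:avoid}. Such zeros exist by assumption, and at a good general point they specialize to roots of some $\wp_0^{(j)}$ with $\p_0\neq\fl$. Then $y(\lambda_{\p_0})=0$, so Proposition~\ref{prop:finite}.2 applies. Since $Z$ is finite, there are $P,P'\in Z$ with the following property, where $\Phi:=w/PP'$. For a dense set of good points $y$, the equation $\cC(y(\Phi)R)=R$ has a solution $R_y$ with poles only at the roots of the $\fl^{(j)}$.

\emph{Step 2: the order of $\Phi$ along $O$.} Put
\[
\mu_\beta:=\sum_{i\in\Z}p^i\ord_{t_\beta^{p^i}}\Phi_{j_\beta+i}\in\Z[1/p].
\]
We claim that all $\mu_\beta$ are nonnegative and that their sum is positive. A factor $t_\beta^{p^i}-\theta$ in the component $j_\beta+i$ contributes $\iota_\beta(\wp)^{p^i}$ to $\Nm_\p$. Since $\Phi_j$ has no zero outside $O_j$, there is a tuple $D$ of polynomials such that
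\[
\Nm_\p(D)=\lambda_\p^2\prod_\beta\iota_\beta(\wp)^{\mu_\beta-1}\qquad\text{for all }\p.
\]
Let $v$ be a valuation of $\bL$ which is nonnegative on $\F_q[t]$. For almost all $\p$ the right-hand side is $v$-integral, so $\sum_jv(D_j)\geq0$ by \eqref{eq:content}. Hence $\prod_jD_j(0)$ is $v$-integral. As $v$ was arbitrary, $\lambda_T^2\prod_\beta t_\beta^{\mu_\beta-1}$ is a nonzero element of $\cA$.

Given $x_\beta\geq0$, consider the weighted degree on $\F_q(t)$ with $\deg t_\beta=x_\beta$. The norm of our element is a nonzero polynomial, so the element has nonnegative degree for some extension of this degree to $\bL$. By Lemma~\ref{lem:bound} with $\gamma=\min_\beta x_\beta$, this implies $\sum_\beta\mu_\beta x_\beta\geq\min_\beta x_\beta$. The claim follows.

\emph{Step 3: removing the poles of $R_y$.} Fix $\beta$. Let $o_i$ be the orders occurring in the definition of $\mu_\beta$, and let $\mu_\beta=\sum\kappa_ip^i$ be its expansion in base $p$. The numbers
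\[
f_i:=\sum_{i'\geq i}(\kappa_{i'}-o_{i'})\,p^{i'-i}
\]
are integers, almost all zero, and $o_i+f_i-pf_{i+1}=\kappa_i$. Let $u$ be the tuple which has the factor $(\theta-t_\beta^{p^i})^{f_i}$ in the component $j_\beta+i$, for all $\beta$ and $i$. Then $\tilde\Phi:=\Phi u/\sigma u$ has order $\kappa_i$ at $t_\beta^{p^i}$. So at a good general point, each $y(\tilde\Phi)_j$ is regular at all roots of $\fl^{(j)}$, and at least one of these roots is a zero.

The tuple $\tilde R:=R_y/y(u)$ solves $\cC(y(\tilde\Phi)\tilde R)=\tilde R$. Its poles lie among the pairs $(j,z)$ with $z$ a root of $\fl^{(j)}$, and these pairs form a single cycle under $(j,z)\mapsto(j+1,z^p)$. By \eqref{eq:ord}, a pole of order $n\geq1$ at $(j+1,z^p)$ requires a pole at $(j,z)$ of order at least
\[
p(n-1)+1+\ord_zy(\tilde\Phi)_j\ \geq\ n+\ord_zy(\tilde\Phi)_j.
\]
Going once around the cycle gives a contradiction. So the $\tilde R_j$ are polynomials.

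Their degrees satisfy $p(\deg\tilde R_{j+1}+1)\leq\deg\tilde\Phi_j+\deg\tilde R_j+1$, and are therefore bounded independently of $y$. For polynomials of bounded degree, the equation $\cC(\tilde\Phi\tilde R)=\tilde R$ is a finite system of linear equations over $\bL$. It has a nonzero solution at a dense set of points, so it has a nonzero solution $\tilde R$ over $\bL$. All components of this solution are nonzero. Then $R:=u\tilde R$ is admissible and satisfies $\cC(\Phi R)=R$.
\end{proof}

Theorem~\ref{thm:main} attaches an exponent $\rho(f)$ to every cusp eigenform. We end with two questions that the proof leaves open.

\begin{question}
Which exponents $\rho(f)$ occur in $\S_{k,l}$, and with which multiplicities? By Theorem~\ref{thm:level1}, this is a question about $\T_T$ alone.
\end{question}

\begin{question}
For $\nu\geq2$, can $\nu$ be replaced by $\nu-1$ in the bound of Theorem~\ref{thm:main}?
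\end{question}

\end{document}
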